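\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\cH{{\mathcal H}}
\newcommand\cN{{\mathcal N}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\HH{\mathbb{H}_t^r}
\newcommand\BB{\mathbb{B}_t^r}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{rethreshold}{Theorem \ref{threshold}}
\newtheorem*{reexact}{Theorem \ref{exact}}
\newtheorem*{repaths}{Theorem \ref{paths}}
\newtheorem*{recycles}{Theorem \ref{cycles}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{con}[theorem]{Construction}

\title{$t$-wise Berge and $t$-heavy paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
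A hypergraph contains a $t$-heavy copy of a graph $F$ if $F$ can be placed on its vertices so that every edge lies in $t$ hyperedges. The copy is $t$-wise Berge if no hyperedge is used for two edges. Gerbner, Nagy, Patk\'os and Vizer showed that for paths and cycles of length more than $2(t-1)(r-2)$, both $r$-uniform Tur\'an numbers are $(t-1-o(1))\binom n2$.

We determine exactly which paths and which cycles of length at least four have this property. The true threshold on the length has order $t^{1/(r-2)}$, apart from odd cycles in triple systems. Above the threshold, with at most eight exceptional lengths, we find both Tur\'an numbers exactly for large $n$, for paths if $r\ge3$ and for cycles if $r\ge4$. We also obtain asymptotics below the threshold. For paths, these leave only finitely many cases open in each uniformity, and none if $r\le 4$.
\end{abstract}

\section{Introduction}

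The Tur\'an number $ex_r(n,\mathbb F)$ of a family $\mathbb F$ of hypergraphs is the maximum size of an $r$-uniform hypergraph on $n$ vertices that contains no member of $\mathbb F$. Among the best understood families are the Berge copies of a graph, defined in general by Gerbner and Palmer \cite{gp}. Berge paths were treated by Gy\H ori, Katona and Lemons \cite{gykl} and Berge cycles by Gy\H ori and Lemons \cite{gyl}; see \cite{cghmz,ll,zgz} for recent developments. Gerbner, Nagy, Patk\'os and Vizer \cite{gnpv} introduced two versions with multiplicities.

\begin{defn}
Let $F$ be a graph. Suppose that for each edge $e$ of a copy of $F$ we are given a set $h(e)$ of $t$ hyperedges containing $e$. These hyperedges form a \textit{$t$-heavy} copy of $F$. If the sets $h(e)$ are pairwise disjoint, they form a \textit{$t$-wise Berge} copy of $F$. The families of $r$-uniform copies of the two kinds are denoted by $\HH F$ and $\BB F$.
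\end{defn}

Thus $\mathbb B_1^rF$ is the family of Berge copies of $F$, and $ex_r(n,\HH F)\le ex_r(n,\BB F)$. Let $P_k$ and $C_k$ be the path and the cycle on $k$ vertices, and put
\[s(P_k)=\lfloor k/2\rfloor-1,\qquad s(C_k)=\lfloor (k-1)/2\rfloor.\]
In both cases $s(F)+1$ is the least number of vertices that cover all edges of $F$. The result of \cite{gnpv} on paths and cycles, which to our knowledge has not been improved since, reads as follows.

\begin{theorem}[Gerbner, Nagy, Patk\'os, Vizer \cite{gnpv}]\label{old}
Let $r\ge3$, $t\ge2$, and let $F$ be a path or a cycle with $s(F)\ge(t-1)(r-2)$. Then $ex_r(n,\HH F)$ and $ex_r(n,\BB F)$ are both $(t-1-o(1))\binom n2$.
\end{theorem}

Our first theorem replaces the hypothesis by a necessary and sufficient one.

\begin{theorem}\label{threshold}
Let $r\ge3$, $t\ge2$, and let $F$ be $P_k$ with $k\ge2$ or $C_k$ with $k\ge4$. If $\binom{s(F)}{r-2}\ge t-1$, or if $r=3$ and $F$ is an odd cycle, then $ex_r(n,\HH F)$ and $ex_r(n,\BB F)$ are both $(t-1+o(1))\binom n2$. Otherwise both are at most $(t-\frac32+o(1))\binom n2$.
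\end{theorem}

The case of odd cycles with $r=3$ is contained in \cite[Section 4.2]{gnpv}. Next we remove the error term. Let $\varepsilon(F)=1$ if $F$ is a path with an odd number of vertices or an even cycle, and let $\varepsilon(F)=0$ for the other paths and cycles. Fix a set $S$ of $s(F)$ vertices. Take all $r$-sets with at most one vertex outside $S$. For each pair of vertices outside $S$, add $t-1$ hyperedges consisting of this pair and $r-2$ vertices of $S$. If $\varepsilon(F)=1$, then for one of the pairs add all such hyperedges. Call the resulting $n$-vertex hypergraph $\cS_t^r(n,F)$. For paths and $t=1$ it is the construction of Gy\H ori, Salia and Zamora \cite{gysz} for connected hypergraphs.

\begin{theorem}\label{exact}
Let $t\ge2$. Let $F$ be a path and $r\ge3$, or a cycle and $r\ge4$. If $s=s(F)$ satisfies $\binom{s-1}{r-2}\ge t+2$ and $n$ is large enough, then $ex_r(n,\HH F)$ and $ex_r(n,\BB F)$ are both equal to
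\[|\cS_t^r(n,F)|=(t-1)\binom{n-s}2+\binom s{r-1}(n-s)+\binom sr+\varepsilon(F)\left(\binom s{r-2}-t+1\right).\]
\end{theorem}

For given $r$ and $t$, at most four values of $s$ satisfy $\binom s{r-2}\ge t-1$ but not the inequality above. For example, if $r=4$ and $t=101$, then Theorem \ref{old} applies to $P_k$ for $k\ge402$. Its conclusion holds if and only if $k\ge32$, and we obtain the exact value for $k\ge34$.

Two functions describe what happens below the threshold. Let
\[\alpha(s)=\begin{cases}\min\left\{t-1,\ \frac13\left(t-1+2\binom s{r-2}\right)\right\}&\text{if } s\ge r-2,\\[1mm] (t-1)\big/\binom{r-s}2&\text{if } s\le r-3.\end{cases}\]
For $b\ge1$, let $\mu(b)$ be the minimum of $\sum_{i<j}r_ir_j$ over all ways of writing $r$ as a sum of at least three positive integers $r_i\le b$. Form a list consisting of $t-1$ copies of $1/\mu(b)$ and, for each $1\le i\le r-1$, of $\binom{b-1}{i-1}\binom{b-1}{r-i-1}$ copies of $\frac1{i(r-i)}$. Let $\beta(b)$ be the sum of the $t-1$ largest entries of this list.

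\begin{theorem}\label{paths}
For all $r\ge3$, $t\ge2$ and $k\ge2$ we have
\[ex_r(n,\HH P_k),\ ex_r(n,\BB P_k)\le\big(\max\{\alpha(s(P_k)),\beta(k-1)\}+o(1)\big)\binom n2.\]
Equality holds for both if $r\le4$, or $k\ge2r-4$, or $t$ is large enough in terms of $r$.
\end{theorem}

If $r\ge4$ and $k\ge2r-4$, the maximum is $\alpha(s(P_k))$. If $r=3$, then $\beta(k-1)=\min\{\frac{t-1}2,\frac{t+k-3}3\}$. In particular $ex_3(n,\mathbb B_t^3P_3)=(t+o(1))n^2/6$ for $t\ge3$; this was proved in \cite{gnpv} for $t$-heavy copies and left open for $t$-wise Berge copies.

\begin{theorem}\label{cycles}
Let $t\ge2$. If $r\ge5$ and $k\ge2r-5$, or if $r=4$ and $k\ge8$ is even, then
\[ex_r(n,\HH C_k),\ ex_r(n,\BB C_k)=\big(\alpha(s(C_k))+o(1)\big)\binom n2.\]
\end{theorem}

We do not determine the asymptotics for the other cycles below the threshold, or for the finitely many pairs $(k,t)$ that Theorem \ref{paths} leaves for each $r\ge5$.

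\bigskip

Section 2 contains results for arbitrary $F$, including a strengthening of the general upper bound of \cite{gnpv}, and the basic construction. Theorem \ref{paths} is proved in Section 3, Theorems \ref{cycles} and \ref{threshold} in Section 4, and Theorem \ref{exact} in Section 5.

\bigskip

Throughout, $r\ge3$, $t\ge2$ and $F$ are fixed, and implied constants may depend on them. We write $\lambda=t-1$ and $x^+=\max\{x,0\}$. A graph $G$ has $e(G)$ edges and $\cN(K_q,G)$ cliques of size $q$. Its \textit{$(s+1)$-core} is what remains after repeatedly deleting a vertex of degree at most $s$. A \textit{deletion order} lists the vertices as they are deleted, followed by the core. In this order, every vertex outside the core has at most $s$ later neighbors.

\section{General results}

Let $F$ have at least one edge and let $\cH$ be $\BB F$-free. A pair of vertices is \textit{light} if it lies in at most $\lambda$ hyperedges, and \textit{heavy} otherwise. A heavy pair is \textit{very heavy} if it lies in at least $te(F)$ hyperedges, and \textit{medium} otherwise. When we discard hyperedges, these words keep referring to the original $\cH$.

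In building a $t$-wise Berge copy of $F$, the very heavy edges can be left to the end and given their hyperedges greedily. In particular, the very heavy pairs form an $F$-free graph. The first lemma lets us dispose of the medium pairs. Here $ex_2(n,\mathbb B_1^2F)=ex(n,F)$.

\begin{lemma}\label{medium}
Let $j\in\{2,3\}$. Only $O(ex_j(n,\mathbb B_1^jF))$ hyperedges of $\cH$ contain a $j$-set in which all pairs are heavy and some pair is medium.
\end{lemma}

\begin{proof}
Let $\cT$ be the family of such $j$-subsets of hyperedges. Each of them lies in $O(1)$ hyperedges, so it is enough to bound $|\cT|$. Say that two members of $\cT$ conflict if some hyperedge contains a medium pair from each. A medium pair lies in $O(1)$ hyperedges, hence in $O(1)$ members of $\cT$. So each member conflicts with $O(1)$ others, and there is a conflict-free $\cT'\subseteq\cT$ of size $\Omega(|\cT|)$.

Suppose that $\cT'$ contains a Berge copy of $F$. All edges of the underlying copy of $F$ are heavy, and no hyperedge of $\cH$ contains two of its medium edges. Give $t$ hyperedges to each medium edge and finish greedily. This yields a $t$-wise Berge copy of $F$, a contradiction.
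\end{proof}

After discarding the hyperedges that contain a medium pair, we are left with an $\HH F$-free hypergraph. Hence the case $j=2$ gives the following.

\begin{corollary}\label{same}
$ex_r(n,\BB F)\le ex_r(n,\HH F)+O(ex(n,F))$.
\end{corollary}

Given a graph $G$ on $V(\cH)$, call a non-edge of $G$ \textit{good} if it is the only non-edge in at least $\lambda$ hyperedges, and \textit{bad} otherwise. Without its last term, the next inequality is the general upper bound of \cite{gnpv}, which extends a theorem of Gerbner, Methuku and Palmer \cite{gmp} and of F\"uredi, Kostochka and Luo \cite{fkl}. The use of alternating paths comes from \cite{gmp,gnpv}; the last term comes from a second extremal choice.

\begin{theorem}\label{general}
There is a $c=c(F,r,t)>0$ with the following property. For every $\BB F$-free $r$-uniform $\cH$ on $n$ vertices there is an $F$-free graph $G$ of heavy pairs, with edges colored blue and red, such that all red edges are medium and
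\[|\cH|\le\cN(K_r,G_{blue})+te(G_{red})+(t-1)\left(\binom n2-e(G)\right)-cD,\]
where $D$ is the number of bad non-edges.
\end{theorem}

\begin{proof}
Assign some of the hyperedges to pairs that are not very heavy, each hyperedge to at most one pair contained in it, so that no pair receives more than $t$ hyperedges. A pair that receives $t$ is \textit{full}. Choose the assignment so that the number of assigned hyperedges is maximum and, subject to this, the number of full pairs is maximum. Let $G$ consist of the full pairs and the very heavy pairs. By the greedy argument, $G$ is $F$-free.

Call a pair $e_m$ \textit{reachable} if there is a sequence $H_0,e_1,H_1,\dots,H_{m-1},e_m$ in which $H_0$ is unassigned, each $e_i\subseteq H_{i-1}$ is a pair that is not very heavy, and $H_i$ is assigned to $e_i$ for $1\le i<m$. A reachable pair is full, since otherwise we could take a shortest sequence and assign $H_{i-1}$ to $e_i$ for every $i$. Color the very heavy and the reachable pairs blue, and the other full pairs red. A hyperedge that is unassigned, or is assigned to a blue edge, spans a blue clique. This proves the inequality with $D_0$ in place of $cD$, where $D_0$ is the number of \textit{deficient} non-edges, those that receive fewer than $\lambda$ hyperedges.

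A non-edge lies in $O(1)$ hyperedges. So only $O(D_0)$ non-edges are deficient or share a hyperedge with a deficient one. Let $e$ be any other non-edge, and let $H$ be one of the $\lambda$ hyperedges assigned to it. If $H$ contained another non-edge $e'$, then $e'$ would receive exactly $\lambda$ hyperedges, and moving $H$ to $e'$ would increase the number of full pairs. Hence $e$ is good, and $D=O(D_0)$.
\end{proof}

For a graph $G$ and $S\subseteq V(G)$, a non-edge is \textit{$S$-generic} if it is disjoint from $S$ and its vertices have no common neighbor outside $S$. All but at most $|S|n+\sum_{v\notin S}d(v)^2$ non-edges are $S$-generic.

\begin{lemma}\label{generic}
Suppose that an $r$-set $H$ contains exactly $\ell\ge1$ non-edges, and all are $S$-generic. Then each vertex of $H\cap S$ is adjacent to the rest of $H$, and $H\setminus S$ induces a disjoint union of at least two cliques. If $\ell\le2$, then $|H\cap S|=r-1-\ell$, and $H$ contains $3-\ell$ cliques of size $r-1$, each having $H\cap S$ as a proper subset.
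\end{lemma}

\begin{proof}
All non-edges lie in $H\setminus S$, which contains no induced $P_3$. If $\ell\le2$, then $H\setminus S$ must consist of two cliques, of sizes $1$ and $\ell$.
\end{proof}

We now turn to lower bounds. We use Pippenger's theorem (see \cite{ps}): in a hypergraph of fixed uniformity where all degrees are $(1+o(1))\Delta$ and any two vertices lie in $o(\Delta)$ edges, some matching covers all but an $o(1)$ fraction of the vertices. Take $N\to\infty$ disjoint $b$-sets, called \textit{groups}. A pair of vertices from different groups is \textit{crossing}.

\begin{lemma}\label{packing}
Let $m\ge3$, let $r_1,\dots,r_m\le b$ be positive integers with $r_1,r_2\in\{1,b\}$, and let $\nu=\sum_{i<j}r_ir_j$. Let $p\ge0$ be a fixed integer. Suppose that every $r_i$ is $1$ or $b$, or that $p$ is large in terms of $b$ and $m$. Then there are $(p/\nu-o(1))\binom{bN}2$ distinct sets, each consisting of $r_1,\dots,r_m$ vertices from $m$ different groups, that cover every crossing pair at most $p$ times.
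\end{lemma}

\begin{proof}
Assume $p>0$, and put $c_i=\binom{b-1}{r_i-1}$, $B_i=\binom b{r_i}$ and $\theta=pb^2/(2\nu)$. There is a random vector $(X_{ij})_{i\ne j}$ of non-negative integers such that
\[\sum_{i\ne j}c_ic_jX_{ij}=p\quad\text{always, and}\quad \mathbb EX_{ij}=\frac{pr_ir_j}{2\nu c_ic_j}=\frac\theta{B_iB_j}.\]
Indeed, if every $r_i$ is $1$ or $b$, then every $c_i$ is $1$. We pick $(i,j)$ with probability $r_ir_j/(2\nu)$ and set $X_{ij}=p$, and the other entries to $0$. If $p$ is large, we round the required mean up or down at random for each $(i,j)\ne(1,2)$, and solve for $X_{12}$, using $c_1c_2=1$.

For any two groups $U,U'$, taken in some fixed order, sample this vector independently. For all $i\ne j$, $R\in\binom U{r_i}$ and $R'\in\binom{U'}{r_j}$, create $X_{ij}$ \textit{tiles} labeled $\{(R,i),(R',j)\}$. Such a tile covers the pairs between $R$ and $R'$. Every crossing pair is covered by exactly $p$ tiles.

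Define an auxiliary hypergraph on the tiles. To obtain an edge, take sets $R_1,\dots,R_m$ in different groups, and one tile labeled $\{(R_i,i),(R_j,j)\}$ for each $i<j$. The \textit{support} of this edge is $\bigcup R_i$. Two tiles lie in $O(N^{m-3})$ edges. Conditioned on the vector of its own pair of groups, every tile has expected degree
\[(1+o(1))N^{m-2}\theta^{\binom m2-1}\prod_{i=1}^mB_i^{2-m}.\]
Of the other vectors, $O(N)$ can each change this degree by $O(N^{m-3})$, and the rest by $O(N^{m-4})$. By the bounded differences inequality, with high probability all degrees are asymptotic to this value.

There is a constant $K$ such that at most $K$ edges have the same support. Independently for each support, keep at most one of its edges, each with probability $1/K$. By Chernoff's bound the degrees remain asymptotically equal and of order $N^{m-2}$. Pippenger's theorem gives a matching that misses $o(N^2)$ tiles, and the supports of its edges are the required sets.
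\end{proof}

The next construction extends the one used for Theorem \ref{old} in \cite{gnpv}, where the chosen $(r-2)$-sets are disjoint.

\begin{con}\label{conalpha}
Fix a set $S$ of $s$ vertices. We apply Lemma \ref{packing} with $b=1$ to the other vertices. If $s\le r-3$, take $(r-s)$-sets covering each pair at most $\lambda$ times, and add $S$ to each of them. If $s\ge r-2$, choose $q=\min\{\lambda,\binom s{r-2}\}$ distinct $(r-2)$-subsets of $S$, and take their unions with all pairs outside $S$. In addition, take triples outside $S$ covering each pair at most $\lambda-q$ times, and add a fixed $(r-3)$-subset of $S$ to each of them.
\end{con}

This hypergraph has $(\alpha(s)-o(1))\binom n2$ hyperedges, and all its heavy pairs meet $S$. Therefore every path or cycle $F$ satisfies
\begin{equation}\label{lower}
ex_r(n,\HH F)\ge(\alpha(s(F))-o(1))\binom n2.
\end{equation}

\section{Paths}

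In this section $s=s(P_k)$. Luo \cite{luo} proved that every $P_k$-free graph $G$ on $n$ vertices satisfies
\begin{equation}\label{luo}
\cN(K_i,G)\le\frac n{k-1}\binom{k-1}i.
\end{equation}
For $i=2$ this is the theorem of Erd\H os and Gallai \cite{eg}. As in the work of Kopylov \cite{kop} and Luo, we look at the core.

\begin{lemma}\label{core}
The $(s+1)$-core of a connected $P_k$-free graph has fewer than $k$ vertices.
\end{lemma}

\begin{proof}
Each vertex of the core starts a path on $s+2$ vertices within the core. If the core had two components, a shortest path between them would extend to a path on at least $2s+4>k$ vertices. So the core is connected or empty. It is well known that a connected graph with $m$ vertices and minimum degree $\delta$ contains a path on $\min\{m,2\delta+1\}$ vertices. Since $2s+3\ge k$, the lemma follows.
\end{proof}

\begin{repaths}
Both $ex_r(n,\HH P_k)$ and $ex_r(n,\BB P_k)$ are at most $(\max\{\alpha(s),\beta(k-1)\}+o(1))\binom n2$. Equality holds if $r\le4$, or $k\ge2r-4$, or $t$ is large enough in terms of $r$.
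\end{repaths}

\begin{proof}
Put $b=k-1$, $\mu=\mu(b)$ and $m_i=\binom{b-1}{i-1}\binom{b-1}{r-i-1}$. By Corollary \ref{same}, it is enough to prove the upper bound for an $\HH P_k$-free $\cH$. Its graph $G$ of heavy pairs is $P_k$-free, so $O(n)$ hyperedges contain no light pair. Thus $|\cH|\le\lambda\binom n2+O(n)$, and we may assume $\binom s{r-2}<\lambda$.

Let $A$ be the union of the components of $G$ with more than $\sqrt n$ vertices, and let $B$ be the rest. Let $S\subseteq A$ consist of the $(s+1)$-core of $G[A]$ and the vertices of degree at least $\sqrt n$. By Lemma \ref{core} and \eqref{luo}, $|S|=O(\sqrt n)$ and $\sum_{v\notin S}d(v)^2=O(n^{3/2})$. After discarding $O(n^{3/2})$ hyperedges, we obtain a hypergraph $\cH'$ such that Lemma \ref{generic} applies to all its hyperedges.

Let $w$ be the $\lambda$th largest entry of the list defining $\beta(b)$. Then $w\ge1/\mu$ and
\[\beta(b)=\lambda w+\sum_{i=1}^{r-1}m_i\left(\frac1{i(r-i)}-w\right)^+.\]
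Let $u=\max\{1/\mu,1/\binom{r-s}2\}$ if $s\le r-3$, and $u=1/3$ otherwise. As $\mu\ge3$, we also have $u\ge1/\mu$. Give weight $u$ to the light pairs inside $A$ and weight $w$ to the other light pairs. If $\omega(H)$ is the total weight of the light pairs in $H$, then
\begin{equation}\label{weights}
|\cH'|\le\lambda u\frac{|A|^2}2+\lambda w\frac{n^2-|A|^2}2+\sum_{H\in\cH'}(1-\omega(H))^+.
\end{equation}

Suppose first that $H$ meets $B$. Then $H\cap S=\emptyset$, so $H$ is a disjoint union of cliques of size at most $b$. If there are at least three of them, then $\omega(H)\ge1$. Otherwise they have sizes $i$ and $r-i$, one of them lies in $B$, and $\omega(H)=wi(r-i)$. Apply \eqref{luo} to $G[A]$ and $G[B]$. The number of ordered pairs of an $i$-clique and an $(r-i)$-clique, not both in $A$, is at most $(n^2-|A|^2)m_i/(i(r-i))$. Summing over $i$ counts each $H$ twice. So the hyperedges meeting $B$ contribute at most $(\beta(b)-\lambda w)(n^2-|A|^2)/2$ to the last sum in \eqref{weights}.

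Now let $H\subseteq A$, and fix a deletion order of $G[A]$. The core vertices in $H$ are later neighbors of every vertex of $H\setminus S$, so there are at most $s$ of them. Hence every vertex of $H$ has at most $s$ later neighbors in $H$. If $s\le r-3$, it follows that $H$ has at least $\sum_{j=0}^{r-1}(j-s)^+=\binom{r-s}2$ light pairs. These hyperedges then contribute nothing, and $\lambda u\le\max\{\alpha(s),\beta(b)\}$.

If $s\ge r-2$, then $H$ contributes only if it has $\ell\le2$ light pairs. It contributes $(3-\ell)/3$, which is one third of its number of $(r-1)$-cliques. The deletion order shows that $G[A]$ has at most $\binom s{r-2}|A|+O(\sqrt n)$ such cliques, and each lies in at most $|A|$ of these hyperedges. So the total contribution is at most $\frac13\binom s{r-2}|A|^2+O(n^{3/2})$. Together with the first term of \eqref{weights}, this is $\alpha(s)|A|^2/2+O(n^{3/2})$. In both cases the upper bound follows.

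\medskip

For the lower bound, by \eqref{lower} we may assume $\beta(b)>\alpha(s)$. This excludes the case $r\ge4$, $k\ge2r-4$, where $\beta(b)\le\lambda/3\le\alpha(s)$. Take $\lfloor n/b\rfloor$ groups of size $b$. A hypergraph in which all crossing pairs are light is $\HH P_k$-free.

Let $r\ge4$ and $k<2r-4$. Take all $r$-sets that meet exactly two groups and contain fewer than $\mu$ crossing pairs. They cover every crossing pair $p_0$ times, where $p_0$ is the number of entries of the list that exceed $1/\mu$. In a partition of $r$ attaining $\mu$, at most one part differs from both $1$ and $b$: given two such parts, we could move a unit from the smaller to the larger. So we can add the sets given by Lemma \ref{packing} for this partition and $p=\lambda-p_0$, provided that $t$ is large in terms of $r$. If $r=4$, then $b\le2$ and $p_0\le1$, so the lemma applies for every $t$. We obtain $(\beta(b)-o(1))\binom n2$ hyperedges.

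Finally, let $r=3$. The list consists of $2(b-1)$ halves and $\lambda$ thirds, so $\beta(b)=\min\{\lambda/2,(\lambda+b-1)/3\}$. If $b$ is odd, then $b-1=2s$ and $\beta(b)\le\alpha(s)$. If $b$ is even, we proceed as in \cite[Section 4.2]{gnpv}. Split the pairs in each group into $b-1$ perfect matchings. For two groups, the triples consisting of an edge of a fixed matching in one and a vertex of the other cover each pair between them once. For any two groups, use $q=\min\{\lambda,2(b-1)\}$ of their matchings in this way. Then add triples from Lemma \ref{packing} with $r_1=r_2=r_3=1$ and $p=\lambda-q$. Again we obtain $(\beta(b)-o(1))\binom n2$ hyperedges.
\end{proof}

\section{Cycles}

In this section $s=s(C_k)$, so $k$ is $2s+1$ or $2s+2$. We use two known bounds. Gy\H ori and Lemons \cite{gyl} proved that $ex_j(n,\mathbb B_1^jC_k)=O(n^{1+1/\lfloor k/2\rfloor})$ for $j\ge3$ and $k\ge4$. Naor and Verstra\"ete \cite{nv} proved that a $C_{2m}$-free bipartite graph with parts of sizes $i\le n$ has $O((in)^{(m+1)/(2m)}+n)$ edges if $m$ is odd, and $O(i^{(m+2)/(2m)}n^{1/2}+n)$ edges if $m$ is even. For $m\ge3$ both bounds are $O((in)^{2/3}+n)$.

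For a $C_k$-free graph $G$, let $G^*=G$ if $k$ is even. If $k$ is odd, let $G^*$ consist of the edges that lie in triangles. The passage from odd to even cycles in the next proof is familiar from counting triangles, see \cite{fo,gyli}.

\begin{lemma}\label{squares}
Let $k\ge6$, let $G$ be $C_k$-free, and let $d_1\ge\dots\ge d_n$ be the degrees in $G^*$. Then $\sum_{i>M}d_i^2=O(n^{5/3}+n^2/M)$ for every $M\ge1$.
\end{lemma}

\begin{proof}
Let $m=\lfloor k/2\rfloor$. Every subgraph of $G^*$ has a $C_{2m}$-free subgraph with at least one eighth of its edges. Indeed, if $k$ is odd, fix a triangle of $G$ on each edge and choose a random set of vertices. Keep an edge if its ends are chosen and the third vertex of its triangle is not. A $C_{2m}$ of kept edges would extend to a $C_k$.

At least $id_i/2$ edges meet the first $i$ vertices. At least half of these edges form a bipartite graph with one part among those vertices. Hence $id_i=O((in)^{2/3}+n)$, so $d_i^2=O(n^{4/3}i^{-2/3}+n^2i^{-2})$. Now sum over $i>M$.
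\end{proof}

\begin{defn}
Let $S\subseteq V(G)$. For even $k$, a vertex outside $S$ is \textit{attached} if it has a neighbor in $S$. For odd $k$, it is \textit{attached} if it has two adjacent neighbors in $S$. An \textit{$S$-tail} is a path $x_1\dots x_j$ of attached vertices such that $1\le j\le s$ and $x_1$ has at least $s+2-j$ neighbors in $S$.
\end{defn}

\begin{lemma}\label{tails}
Let $k\ge6$, let $G$ be $C_k$-free and let $S\subseteq V(G)$.

(i) There are at most $s^22^{s|S|}$ pairwise disjoint $S$-tails.

(ii) Let $C$ be a set of attached vertices, each with at least $s+1$ neighbors in $C\cup S$. If some vertex of $C$ has at least two neighbors in $S$, then $C$ contains an $S$-tail.
\end{lemma}

\begin{proof}
If (i) fails, there are $s+1$ disjoint tails of the same length in which corresponding vertices have the same neighbors in $S$. Let $x_1\dots x_j$ and $x_1'\dots x_j'$ be two of them. We refer to corresponding vertices and subpaths as copies of each other.

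If $k=2s+2$, take a neighbor $v\in S$ of $x_j$. Close the path $x_1\dots x_jvx_j'\dots x_1'$ by alternating between $s+1-j$ neighbors of $x_1$ in $S\setminus\{v\}$ and $s-j$ further copies of $x_1$. This gives a $C_k$.

Let $k=2s+1$, and let $e_i$ be an edge in $N(x_i)\cap S$. If $j<s$, join $x_j$ to $x_j'$ through $e_j$. Join $x_1$ to $x_1'$ through $s-j$ neighbors of $x_1$ in $S\setminus e_j$ and $s-j-1$ further copies of $x_1$. If $j=s$, then $s\ge3$ and there are three cases.
\begin{itemize}
\item Suppose $e_i\ne e_{i+s-2}$ for some $i\in\{1,2\}$. Take two copies of $x_i\dots x_{i+s-2}$. Join their last vertices through $e_{i+s-2}$, and their first vertices through a vertex of $e_i\setminus e_{i+s-2}$.
\item Suppose $e_{s-1}$ and $e_s$ share a vertex $v$. Take $u\in e_1\setminus\{v\}$ and the cycle $ux_1\dots x_svx_{s-1}'\dots x_1'$.
\item Otherwise $e_2=e_s$ is disjoint from $e_{s-1}$. Take two copies of $x_2\dots x_{s-1}$. Join their last vertices through $e_{s-1}$. Join their first vertices through the two vertices of $e_2$, with a third copy of $x_2$ between them.
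\end{itemize}
Each of these cycles has $2s+1$ vertices, which proves (i).

For (ii), let $x_1\in C$ have the largest number $d\ge2$ of neighbors in $S$. If $d\ge s+1$, then $x_1$ alone is a tail. Otherwise $G[C]$ has minimum degree at least $s+1-d$, so it contains a path on $s+2-d$ vertices starting at $x_1$.
\end{proof}

\begin{lemma}\label{cliques}
Let $k\ge6$ and let $G$ be a $C_k$-free graph on at most $n$ vertices with no $S$-tail. Then at most $\binom s{q-1}n$ cliques of size $q$ have a vertex outside $S$ and at least two vertices in $S$. If $k$ is even and $q=2$, or $k\ge8$ is even and $q=3$, then ``at least two'' can be replaced by ``at least one''.
\end{lemma}

\begin{proof}
As long as some vertex outside $S$ lies in at least one and at most $\binom s{q-1}$ of the cliques being counted, remove these cliques. Let the graph $\Gamma$ be the union of the remaining ones. Every vertex of $\Gamma-S$ is attached in $\Gamma$ and has degree at least $s+1$ in $\Gamma$. By Lemma \ref{tails} (ii), each has exactly one $\Gamma$-neighbor in $S$. Hence no clique remains, except possibly in the last case of the statement.

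In that case, the remaining triangles correspond to the edges of $\Gamma-S$. All vertices of a component $C$ of $\Gamma-S$ have the same neighbor in $S$, so $C$ is $P_{k-1}$-free. As $s\ge3$, it has at most $\frac{k-3}2|C|\le\binom s2|C|$ edges. The vertices of $C$ were not used in the removal process, so the bound follows.
\end{proof}

For $r=3$, part (ii) below also follows from Lemma \ref{medium} and Nikiforov's theorem on degree powers \cite{nik}.

\begin{proposition}\label{count}
Let $k\ge4$, let $\cH$ be $\BB C_k$-free, and let $h_\ell$ be the number of hyperedges with exactly $\ell$ light pairs.

(i) $h_0=o(n^2)$.

(ii) If $r\ge4$ or $k$ is even, then $2h_1\le\binom s{r-2}n^2+o(n^2)$.

(iii) If $r,k\ge5$, or if $r=4$ and $k\ge8$ is even, then $2h_1+h_2\le\binom s{r-2}n^2+o(n^2)$.
\end{proposition}

\begin{proof}
Let $G$ be the $C_k$-free graph of very heavy pairs. In each part we consider only the hyperedges counted there. If $k$ is odd, they satisfy $\ell<r-2$, so each of their heavy pairs lies in a triangle of heavy pairs inside the hyperedge. Apply Lemma \ref{medium}, with $j=2$ for even $k$ and $j=3$ for odd $k$. After discarding $o(n^2)$ hyperedges, every pair in a hyperedge under consideration is light or an edge of $G^*$. The $r$-cliques of $G$ form a $\mathbb B_1^rC_k$-free hypergraph, so (i) follows.

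Let $k\le5$. In (ii), the two vertices of the light pair have at most $s$ common neighbors in $G$. This is clear for $k=4$, and for $k=5$ it holds because two of the common neighbors are adjacent. So each pair is the light pair of at most $\binom s{r-2}$ of the hyperedges. In (iii) no hyperedge is left, since $K_5$ with two edges removed contains a $C_5$.

Let $k\ge6$, and let $S$ consist of the $\lceil\log\log n\rceil$ vertices of largest degree in $G^*$. Let $Z$ be the union of a maximal family of disjoint $S$-tails in $G^*$. Then $|Z|=o(n)$ by Lemma \ref{tails}. By Lemma \ref{squares}, only $o(n^2)$ light pairs meet $Z$ or are not $S$-generic in $G^*$. Discard the hyperedges containing them. By Lemma \ref{generic}, a remaining hyperedge with $\ell$ light pairs avoids $Z$ and contains $3-\ell$ cliques of size $r-1$, each with exactly $r-1-\ell$ vertices in $S$. By Lemma \ref{cliques} applied to $G^*-Z$, there are at most $\binom s{r-2}n$ such cliques altogether. Each lies in at most $n$ hyperedges, which gives (ii) and (iii).
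\end{proof}

\begin{recycles}
If $r\ge5$ and $k\ge2r-5$, or if $r=4$ and $k\ge8$ is even, then $ex_r(n,\HH C_k)$ and $ex_r(n,\BB C_k)$ are both $(\alpha(s)+o(1))\binom n2$.
\end{recycles}

\begin{proof}
The lower bound is \eqref{lower}. Since $\sum_\ell\ell h_\ell\le\lambda\binom n2$, for every $j\ge1$ we have
\begin{equation}\label{hj}
j|\cH|\le\lambda\binom n2+\sum_{\ell<j}(j-\ell)h_\ell.
\end{equation}
Apply this with $j=1$ and $j=3$, and use Proposition \ref{count}. As $s\ge r-3$, the smaller of the two bounds is $(\alpha(s)+o(1))\binom n2$.
\end{proof}

\begin{rethreshold}
Let $F$ be $P_k$ with $k\ge2$ or $C_k$ with $k\ge4$. If $\binom{s(F)}{r-2}\ge t-1$, or if $r=3$ and $F$ is an odd cycle, then both Tur\'an numbers are $(t-1+o(1))\binom n2$. Otherwise both are at most $(t-\frac32+o(1))\binom n2$.
\end{rethreshold}

\begin{proof}
For paths, use \eqref{lower} and Theorem \ref{paths}. Here $\beta(k-1)\le\lambda/2$, and $\alpha(s(F))\le\lambda-2/3$ if $\binom{s(F)}{r-2}<\lambda$. For cycles, the upper bounds follow from Proposition \ref{count} and \eqref{hj} with $j=1$ and $j=2$. The lower bound is \eqref{lower}, unless $r=3$ and $k$ is odd. In that case, as in \cite{gnpv}, take the triples that meet a fixed $\lambda$-set in exactly one vertex. Their heavy pairs form a bipartite graph.
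\end{proof}

\section{Exact results}

In this section $F$, $r$ and $t$ are as in Theorem \ref{exact}, and we write $s=s(F)$ and $\varepsilon=\varepsilon(F)$. Then $s\ge5$. The number $k$ of vertices of $F$ is $2s+2+\varepsilon$ for a path and $2s+1+\varepsilon$ for a cycle. At most $\varepsilon$ heavy pairs of $\cS_t^r(n,F)$ avoid $S$, while $F$ has $2s+1+\varepsilon$ edges and maximum degree two. So this hypergraph is $\HH F$-free.

Let $g(d)=\binom d{r-1}-\lambda d$. Since $g(d+1)-g(d)=\binom d{r-2}-\lambda$, we have
\begin{equation}\label{target}
|\cS_t^r(n,F)|=\lambda\binom n2+\binom sr-\lambda\binom s2+(n-s)g(s)+\varepsilon\big(g(s+1)-g(s)\big).
\end{equation}
Let $a$ be the least integer with $\binom a{r-2}\ge\lambda$, so $r-2\le a<s$. For $a\le d<s$,
\begin{equation}\label{gain}
g(s)-g(d)-(s-d)=\sum_{j=d}^{s-1}\left(\binom j{r-2}-t\right)\ge1.
\end{equation}
Indeed, only the term with $j=a$ can be negative, that term is at least $-1$, and the last term is at least $2$. Also $g(s+1)>g(s)+1$.

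Let $\cH$ be a largest $\BB F$-free hypergraph on $n$ vertices, and let $G$, $D$ and $c$ be given by Theorem \ref{general}. Put $\Phi=\cN(K_r,G_{blue})-\lambda e(G_{blue})+e(G_{red})$. Then
\begin{equation}\label{sandwich}
g(s)n-O(1)\le|\cH|-\lambda\binom n2\le\Phi-cD.
\end{equation}
The vertices of a good pair have at least $a$ common neighbors in $G$, because their common neighborhood contains $\lambda$ cliques of size $r-2$.

\begin{lemma}\label{separator}
For all $L$ and $M$, every large enough $P_L$-free graph has a set of fewer than $L$ vertices whose removal leaves at least $M$ components.
\end{lemma}

\begin{proof}
A depth-first search forest has bounded depth, so it has at least $M$ trees or a vertex with at least $M$ children. In the second case remove that vertex and its ancestors.
\end{proof}

\begin{lemma}\label{rough}
The graph $G$ is $P_L$-free for some $L=O(1)$, both $e(G)$ and $D$ are $O(n)$, and the $(s+1)$-core of $G$ has $O(1)$ vertices.
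\end{lemma}

\begin{proof}
Every neighborhood in $G$ is $P_k$-free, so $\Phi=O(e(G))$ by \eqref{luo}. Hence $D=O(e(G)+n)$ by \eqref{sandwich}. If $F$ is a path, this gives $D=O(n)$. Pairs from different components are bad, so one component contains all but $O(1)$ vertices, and Lemma \ref{core} applies.

Let $F$ be a cycle. All edges of $G$ are heavy, so $|\cH|\le h_0+\lambda(\binom n2-e(G))$. By Proposition \ref{count} (i), $e(G)=o(n^2)$. Choose a vertex $y$ that lies in as many good pairs as possible. Let $U$ be the set of vertices forming a good pair with $y$, and let $X=V(G)\setminus U$. By averaging, $|X|=O(1+e(G)/n)$. Since $r\ge4$, for each $x\in U$ we can fix an edge $e_x$ in $N(x)\cap N(y)\subseteq X$.

We claim that $O(n)$ edges meet $U$. Split the vertices at random into $V_1,V_2,V_3$, and keep an edge $xz$ if $x\in U\cap V_1$, $z\in V_2$ and $e_x\subseteq V_3$. With at most $2n$ exceptions, an edge meeting $U$ is kept with probability at least $3^{-4}$. So if the claim fails, then for some split the kept edges contain a connected bipartite graph $J$ of minimum degree at least $k$. It avoids $y$ and $V_3$. Consider paths in $J$ with ends $x,x'\in V_1$.

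If $k$ is even, such a path with $k-4$ edges closes to a $C_k$ through a vertex of $e_x$, then $y$, then a different vertex of $e_{x'}$. Let $k$ be odd. If such a path has $k-5$ edges and $e_x\ne e_{x'}$, it closes to a $C_k$ through $e_x$, then $y$, then a vertex of $e_{x'}\setminus e_x$. So $e_x=e_{x'}$ for all such paths. Two vertices of $V_1$ with a common neighbor in $J$ can be reached from one vertex by paths with $k-5$ edges. Hence $e_x$ is the same edge for all $x\in V(J)\cap V_1$, and a path with $k-3$ edges closes to a $C_k$ through this edge. This proves the claim.

It follows that $e(G)\le O(n)+|X|^2=O(n)+o(e(G))$. Thus $e(G)$ and $D$ are $O(n)$, and $|X|=O(1)$. Every path on $s$ vertices in $U$ is an $X$-tail, so Lemma \ref{tails} (i) shows that $G$ is $P_L$-free for some constant $L$.

Let $K$ be the core. If $K-X$ is large enough, Lemma \ref{separator} gives a set $W$ with $|W|<L$ such that $K-X-W$ has more than $s^22^{s(|X|+L)}$ components. Each of them contains an $(X\cup W)$-tail by Lemma \ref{tails} (ii), contradicting Lemma \ref{tails} (i).
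\end{proof}

\begin{reexact}
Let $F$ be a path and $r\ge3$, or a cycle and $r\ge4$. If $\binom{s-1}{r-2}\ge t+2$ and $n$ is large enough, then $ex_r(n,\HH F)=ex_r(n,\BB F)=|\cS_t^r(n,F)|$.
\end{reexact}

\begin{proof}
Given an order of the vertices, let $p(x)$ and $q(x)$ be the numbers of blue and red edges from $x$ to later vertices. Let $\varphi(x)$ be the number of blue $r$-cliques whose first vertex is $x$, minus $\lambda p(x)$, plus $q(x)$. Then $\Phi=\sum_x\varphi(x)$ and $\varphi(x)\le g(p(x))+q(x)$. By \eqref{gain},
\begin{equation}\label{local}
\varphi(x)\le g(s)\quad\text{whenever } p(x)\ge a \text{ and } p(x)+q(x)\le s,
\end{equation}
and equality requires that $x$ and its later neighbors form a blue $K_{s+1}$.

First take a deletion order. By Lemma \ref{rough}, every vertex has $O(1)$ later neighbors, and all but $O(1)$ have at most $s$. In particular there are only $O(n)$ copies of $P_3$ whose middle vertex does not come last. Red edges are medium, so all but $O(n)$ pairs are good and share no hyperedge with a red edge. Therefore, for all but $O(n)$ pairs, the two vertices have $a$ common blue neighbors that come after both of them. It follows that $p(x)\ge a$ for all but $O(1)$ vertices $x$.

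Now \eqref{sandwich} and \eqref{local} show that $D=O(1)$, and that all but $O(1)$ vertices form a blue $K_{s+1}$ with their later neighbors. Call a vertex \textit{typical} if it has this property and lies in no bad pair. All but $O(1)$ vertices are typical.

Apply Lemma \ref{separator} with a large constant $M$, and let $W$ be the set obtained. The last vertex of each component of $G-W$ has all its later neighbors in $W$. By the pigeonhole principle, there are a blue clique $S\subseteq W$ of size $s$ and a set $Y$ of $2k$ typical vertices outside $S$ that are adjacent to all of $S$.

Consider a path on $j$ vertices in $G-S$, where $2\le j\le5$, whose ends both have at least $a$ neighbors in $S$. If $F$ is a path, we can extend it through $S$ and $Y$ to a path on $j+2s$ vertices. If $F$ is a cycle, then $a\ge2$, and we can close it through $S$ and $Y$ to a cycle of any length from $j+2$ to $j+2s-1$. In either case, such a path can exist only if $j=2$ and $\varepsilon=1$.

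Suppose that some $x\notin S$ has fewer than $a$ neighbors in $S$. Its pair with any $y\in Y$ is an edge or is good, so $y$ is within distance two of $x$ in $G-S$. In a breadth-first search tree of $G-S$ rooted at $x$, some two vertices of $Y$ are non-adjacent. They are joined by a path on three, four or five vertices, which we have just excluded. So every vertex outside $S$ has at least $a$ neighbors in $S$. Consequently the edges of $G-S$ form a matching, which is empty if $\varepsilon=0$.

Suppose that this matching has two edges $xx'$ and $zz'$, and that $x$ has at least three neighbors in $S$. If $F$ is a path, we join $x$ to $z$ through all of $S$ and $s-1$ vertices of $Y$, and obtain $P_{2s+3}=F$. If $F$ is a cycle, choose neighbors $u,u',v,v'\in S$ of $z,z',x,x'$, respectively, with $u\ne u'$ and $v\notin\{u,u',v'\}$. Order $S$ cyclically so that $u,u'$ are consecutive and so are $v,v'$. Insert the two edges into these gaps and vertices of $Y$ into the other $s-2$ gaps. We obtain $C_{2s+2}=F$. Hence, if the matching has at least two edges, all their ends have degree at most $3\le s$ in $G$.

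Next, every $x\notin S$ has at least $a$ \textit{blue} neighbors in $S$. Indeed, $x$ has degree at most $s+1$, so only $O(1)$ hyperedges contain a red edge at $x$. Take a typical $y\notin S\cup\{x\}$ that is not adjacent to $x$ and lies in none of these hyperedges. The pair $xy$ is good. The $\lambda$ hyperedges showing this contain at least $a$ common neighbors of $x$ and $y$. These lie in $S$ and are joined to $x$ in blue.

Finally, evaluate $\Phi$ in an order where $S$ comes last. The vertices of $S$ contribute $\binom sr-\lambda\binom s2$. Inequality \eqref{local} applies to every other vertex, with one possible exception when $\varepsilon=1$ and $G-S$ has exactly one edge. The exceptional vertex has $p(x)\ge a$ and $p(x)+q(x)=s+1$, so by \eqref{gain} it contributes at most $\max\{g(s+1),g(s)+1\}=g(s+1)$. By \eqref{sandwich} and \eqref{target}, $|\cH|\le|\cS_t^r(n,F)|$.
\end{proof}

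The assumption $r\ge4$ cannot be dropped for cycles. For $r=3$ and $t=2$, take all triples containing a fixed vertex $v$, together with all triples inside $\lfloor\frac{n-1}{k-2}\rfloor$ disjoint $(k-2)$-sets that avoid $v$. This hypergraph is $\mathbb H_2^3C_k$-free and has $\binom n2+\big(\frac{(k-3)(k-4)}6-1\big)n+O(1)$ hyperedges. As $g(s)\le k^2/8$, it is larger than $\cS_2^3(n,C_k)$ when $k$ is large and $n$ is large in terms of $k$.

\end{document}
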